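\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\d{\delta}
\def\O{\Omega}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\V{\mathbb V}
\def\HH{\mathbb H}
\def\A{\mathcal A}
\def\N{\mathcal N}
\def\U{\mathcal U}
\def\RR{\mathcal R}
\def\be{\mathbf e}
\def\br{\mathbf r}
\def\bK{\mathbf K}
\def\sR{\mathsf R}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}}

\begin{document}
\begin{center}
{\bf\large Optimal error estimates for two elastic blocks joined by a periodic layer of beams}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
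Two elastic blocks are joined by an $\e$-periodic family of beams of radius $r$ and height $\d$. We derive a single interface problem that is valid for all $0<r\le\kappa\e$ ($\kappa<1/2$) and $0\le\d\le1$, with no relation between the parameters. If the blocks are clamped away from the layer, the relative error of their solution operator in $L^2$ is $O(\e+\d)$ and never exceeds $O(\e^{2/3})$. An explicit correction reduces it to $O(\e)$. These orders are optimal. Without the assumption on the clamping, the convergence is still uniform in $r$ and $\d$.
\end{abstract}

\section{Introduction}
This paper deals with linear elasticity in two blocks connected by vertical beams of radius $r$ and height $\d$, distributed with period $\e$. The aim is to replace the beams by a transmission condition and to find the size of the resulting error.

The problem was studied by Griso, Migunova and Orlik \cite{GMO}. They assume that $r\le C\d$ and that $\e^2\d^3/r^4$ is bounded. On the critical line
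\begin{equation}\label{crit}
r=\kappa_0\e^{\eta},\qquad \d=\kappa_1\e^{(4\eta-2)/3},\qquad 1\le\eta<2,
\end{equation}
they prove convergence, without a rate, to a problem with a tangential spring and a continuous normal displacement. They leave the case $r\sim\d\sim\e^2$ open. Related elastic structures are treated in \cite{GM,GLP}, and formal expansions for beams standing on a substrate are given in \cite{MPMG}. The scalar analogue is the thick Neumann sieve \cite{DV,CDGO}. For this problem Khrabustovskyi \cite{K1,K2} proved operator estimates. He allows general nonperiodic passages, but they are dilute and the interface does not meet the boundary. In the critical three-dimensional case his $L^2$ bound is at best the square root of the period. We know of no earlier error estimate for the structure of \cite{GMO}.

We treat the whole range $0<r\le\kappa\e$, $0\le\d\le1$ at once, for a Lipschitz cross-section of the blocks. The layer is replaced by springs of stiffness $k_1=k_2\asymp r^4\e^{-2}(r+\d)^{-3}$ and $k_3\asymp r^2\e^{-2}(r+\d)^{-1}$, given by a cell problem. A rank-one torsion term is added, which matters only for long beams. Let $\sR_\e$ and $\sR_0$ be the solution operators, in $L^2$ of the blocks, of the structure and of the interface problem. When the clamped part of the boundary does not touch the layer, we prove
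\[
\|\sR_\e-\sR_0-\d\,\sR_1\|\le C\e\,\|\sR_0\|,\qquad
\|\sR_\e-\sR_0\|\le C\big(\e+\d\min(1,k_1^{1/2})\big)\|\sR_0\|\le C\e^{2/3}\|\sR_0\|,
\]
with an explicit operator $\sR_1$ (Theorem \ref{main}). On the line \eqref{crit} both estimates are optimal. The result includes the case left open in \cite{GMO}, flat contacts $\d\ll r$, and soft layers, for which $\|\sR_0\|\to\infty$. For an arbitrary clamped part we prove uniform convergence without a rate. For forces acting on the beams we obtain the rate $\e^{1/2}$, which we do not claim to be optimal.

The main difficulty is that the estimates must not depend on the stiffnesses, which range from $0$ to $\infty$. A reflection argument bounds the interface traction in $L^2$ independently of them. An exact computation of the moments that a beam transmits to the blocks then isolates the term of order $\d$. Three ideas are borrowed. The description of a beam by cross-sectional averages comes from \cite{G08}, the interpolation of cell averages from \cite{G04}, and the use of the estimates of \cite{DKV} to control boundary layers in Lipschitz domains from \cite{Sh}.

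Section 2 states the problem, and Section 3 studies the cell problem. Section 4 introduces the interface problem and gives the a priori estimates. The corrector is built in Section 5, and its residual is estimated in Section 6. Section 7 contains the main theorems and the limit cases. Section 8 deals with optimality and with forces on the beams.

\section{The statement of the problem}
\subsection{Geometry}
Let $\omega\subset\R^2$ be a bounded connected Lipschitz domain, let $L>0$, and set
\[
\O^-=\omega\times(-L,0),\qquad \O^+=\omega\times(0,L),\qquad \O=\O^-\cup\O^+,\qquad \Sigma=\omega\times\{0\}.
\]
We identify $\Sigma$ with $\omega$ and write $x'=(x_1,x_2)$, $v'=(v_1,v_2)$. Greek indices take the values $1,2$. Let $D_r$ be the disc of radius $r$ centred at the origin, and let
\[
Y_\xi=\e\big(\xi+(-\tfrac12,\tfrac12)^2\big),\qquad \Xi=\{\xi\in\Z^2: Y_\xi\subset\omega\},\qquad B_\xi=(\e\xi+D_r)\times(0,\d).
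\]
The structure consists of $\O^-$, the beams $B_\xi$ with $\xi\in\Xi$, and the block $\O^++\d\be_3$. It is clamped on a set $\Gamma\subset\partial\O^-\setminus\overline\Sigma$ of positive measure. We fix $\kappa\in(0,1/2)$ and assume only that
\begin{equation}\label{range}
0<r\le\kappa\e,\qquad 0\le\d\le1,\qquad \e\le\e_0 ,
\end{equation}
with $\e_0$ small. We put $l=r+\d$. Constants, including $\e_0$, depend only on $\omega,L,\Gamma,\kappa$ and the materials. The notation $a\asymp b$ means $cb\le a\le Cb$. In \cite{GMO} the upper block has height $L-\d$. Our proofs hold unchanged, with uniform constants, for any height in $[L/2,L]$, provided $\O^+$ is given the same height.

\subsection{Weak formulation}
The blocks have Lam\'e constants $\lambda^b\ge0$, $\mu^b>0$. The beams have Lam\'e constants $\lambda^m\ge0$, $\mu^m>0$, Young's modulus $E$ and Poisson's ratio $\nu$. We denote by $e(v)$ the strain and by $\sigma(v)$ the stress.

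We always translate the upper block back to $\O^+$. A \emph{field} is a collection $v=(v^-,v^+,(v^\xi))$ of $H^1$ vector functions on $\O^-$, $\O^+$ and the $B_\xi$. It is a \emph{displacement} if $v^\xi(\cdot,0)=v^-(\cdot,0)$ and $v^\xi(\cdot,\d)=v^+(\cdot,0)$ on each disc $\e\xi+D_r$. If $\d=0$, then $v^\xi$ is a function on the disc and carries no energy. Let $\V_\e$ be the space of displacements that vanish on $\Gamma$. Let $\HH=H^1(\O;\R^3)$, whose elements may jump across $\Sigma$, and $\V=\{v\in\HH: v=0\text{ on }\Gamma\}$. Set
\[
\A(u,v)=\int_\O\sigma(u):e(v),\quad \A_B(u,v)=\sum_{\xi\in\Xi}\int_{B_\xi}\sigma(u):e(v),\quad \A_\e=\A+\A_B,\quad \|v\|_\e^2=\A_\e(v,v).
\]
For $f\in L^2(\O;\R^3)$ the problem is to find $u_\e\in\V_\e$ such that
\begin{equation}\label{micro}
\A_\e(u_\e,v)=\int_\O f\cdot v\qquad\forall v\in\V_\e .
\end{equation}
We write $\sR_\e f=u_\e|_\O$. On $\Sigma$ we put $[v]=v^+-v^-$ and $\{v\}=(v^++v^-)/2$. The mean of a function $h$ over $Y_\xi$ is $h_\xi$. For a function, $\|\cdot\|$ without subscript is the $L^2$ norm. In formulas concerning one beam, $x'$ is measured from its axis.

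Finally, we fix a smooth radial function $0\le\chi\le1$ on $\R^3$, equal to $1$ for $|x|\le\kappa$ and with compact support in $|x|<1/2$. We put $\chi_r(x)=\chi(\kappa x/r)$.

\section{The cell problem}
\subsection{Displacement of a single beam. Preliminary estimates}
Let $Q_\xi$ be the union of the cubes $Y_\xi\times(-\e,0)$ and $Y_\xi\times(0,\e)$. The scale-invariant trace inequality $\|v^\pm-v^\pm_\xi\|_{L^4(Y_\xi)}\le C\|\nabla v\|_{L^2(Q_\xi)}$ gives
\begin{equation}\label{disc}
\int_{D_r}|v^\pm-v^\pm_\xi|\,dx'\le Cr^{3/2}\|\nabla v\|_{L^2(Q_\xi)}.
\end{equation}
For a displacement $v$ we define the following functions of $x_3\in[0,\d]$:
\[
\U_\alpha=\frac2{\pi r^4}\int_{D_r}(r^2-|x'|^2)v_\alpha,\qquad \U_3=\frac1{\pi r^2}\int_{D_r}v_3,\qquad \RR_\alpha=\frac4{\pi r^4}\int_{D_r}x_\alpha v_3 .
\]
With a dot for $d/dx_3$, an integration by parts in $D_r$ yields
\begin{equation}\label{kin}
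\dot\U_3=\frac1{\pi r^2}\int_{D_r}e_{33},\qquad \dot\RR_\alpha=\frac4{\pi r^4}\int_{D_r}x_\alpha e_{33},\qquad \dot\U_\alpha+\RR_\alpha=\frac4{\pi r^4}\int_{D_r}(r^2-|x'|^2)e_{\alpha3}.
\end{equation}
By \eqref{disc},
\begin{equation}\label{ends}
|\U(0)-v^-_\xi|+|\U(\d)-v^+_\xi|+r|\RR(0)|+r|\RR(\d)|\le Cr^{-1/2}\|\nabla v\|_{L^2(Q_\xi)}.
\end{equation}

\begin{lemma}\label{beam}
Let $v$ be a displacement, and let $\bar v$ be obtained by subtracting any rigid motion from $v^+$. Then
\[
\frac{r^4}{l^3}\,|[v']_\xi|^2+\frac{r^2}{l}\,|[v_3]_\xi|^2\le C\big(\|e(v)\|^2_{L^2(B_\xi)}+\|\nabla\bar v\|^2_{L^2(Q_\xi)}\big).
\]
\end{lemma}
\begin{proof}
The difference $\U(\d)-v^+_\xi$ vanishes when $v^+$ is affine. Hence \eqref{ends} bounds it, as well as $\U(0)-v^-_\xi$ and $r\RR(0)$, in terms of $\nabla\bar v$. It remains to apply \eqref{kin} and the Cauchy--Schwarz inequality to $\U_3(\d)-\U_3(0)=\int_0^\d\dot\U_3$ and to
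\[
\U_\alpha(\d)-\U_\alpha(0)=\int_0^\d(\dot\U_\alpha+\RR_\alpha)-\d\RR_\alpha(0)-\int_0^\d(\d-x_3)\dot\RR_\alpha .\qedhere
\]
\end{proof}

\subsection{The stiffness of the layer}
Consider the structure with $\omega=\R^2$, $L=\infty$, and its $\e$-periodic displacements of finite energy per period. Let $\A_\#$ be the energy form on one period, and let $\langle\cdot\rangle$ be the mean over $Y_0$. A periodic rigid motion is a translation. So Korn's inequality $\|\nabla\psi\|\le C\|e(\psi)\|$ holds for periodic $\psi$ on each cube $Y_0\times(n\e,(n+1)\e)$.

Let $\Phi^j$ minimize $\A_\#(\psi,\psi)$ under the constraints $\langle\psi^-\rangle=0$, $\langle\psi^+\rangle=\be_j$ at $x_3=0$, and define
\[
k_j=\e^{-2}\A_\#(\Phi^j,\Phi^j),\qquad K=\operatorname{diag}(k_1,k_2,k_3).
\]
By the symmetries of the square, $k_1=k_2$ and the $\Phi^j$ are $\A_\#$-orthogonal. Hence, for all periodic displacements $\psi$,
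\begin{equation}\label{euler}
\A_\#(\Phi^j,\psi)=\e^2k_j\langle[\psi_j]\rangle .
\end{equation}
Let $\phi^j$ be equal to $\Phi^j$ in the lower half-space and to $\Phi^j-\be_j$ in the upper one. Let $X_j$ be the part of $\A_\#(\Phi^j,\Phi^j)$ stored in the half-spaces.

Next consider a single beam of radius $1$ and height $H\ge0$ joining two half-spaces. Let $C_j(H)$ be the least energy of its displacements such that $\psi^-$ and $\psi^+-\be_j$ are in $L^6$ and have gradients in $L^2$.

\begin{proposition}\label{stiff}
We have
\begin{equation}\label{order}
k_1\asymp\frac{r^4}{\e^2l^3},\qquad k_3\asymp\frac{r^2}{\e^2l},\qquad X_j\le C\frac rl\,\e^2k_j .
\end{equation}
If $\d\ge r$, then
\begin{equation}\label{slender}
k_1=\frac{3\pi Er^4}{\e^2\d^3}\Big(1+O\Big(\frac r\d\Big)\Big),\qquad k_3=\frac{\pi Er^2}{\e^2\d}\Big(1+O\Big(\frac r\d\Big)\Big).
\end{equation}
If $r/\e\to0$, then, uniformly in $\d$,
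\begin{equation}\label{dilute}
k_j=\frac r{\e^2}\,C_j\Big(\frac\d r\Big)\Big(1+O\Big(\frac1{\log(\e/r)}\Big)\Big).
\end{equation}
\end{proposition}
\begin{proof}
\step1 The lower bounds for $k_j$ follow from Lemma \ref{beam}. For $\d\le r$, take the displacement equal to $(1-\chi_r)\be_j$ in the upper half-space and to zero elsewhere. Its energy is at most $Cr$ and its mean jump is at least $1-\pi/4$. This proves \eqref{order} for $\d\le r$.

\step2 Let $\d\ge r$. Put $\mathcal E_1=3\pi Er^4/\d^3$ and $\mathcal E_3=\pi Er^2/\d$. In the beam,
\begin{equation}\label{dens}
\sigma:e\ge Ee_{33}^2+4\mu^m(e_{13}^2+e_{23}^2),
\end{equation}
with equality if $e_{11}=e_{22}=-\nu e_{33}$ and $e_{12}=0$. Let $U=3(x_3/\d)^2-2(x_3/\d)^3$ and $\vartheta=\min(1,x_3/r,(\d-x_3)/r)$. As test displacements for $j=1$ and $j=3$ we use
\[
(U,0,-x_1\dot U)+\nu\vartheta\ddot U\,\big(\tfrac12(x_1^2-x_2^2),x_1x_2,0\big)\qquad\text{and}\qquad \d^{-1}(-\nu\vartheta x',x_3),
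\]
extended by constants. The term $Ee_{33}^2$ contributes exactly $\mathcal E_j$. The shear terms and the zones where $\vartheta<1$ contribute $O(r/\d)\mathcal E_j$. Thus $\e^2k_j\le(1+Cr/\d)\mathcal E_j$.

\step3 For $v=\Phi^j$, let $I=E\int_{B_0}e_{33}^2$ and $I'=X_j+4\mu^m\int_{B_0}(e_{13}^2+e_{23}^2)$. By \eqref{dens}, $I+I'\le\e^2k_j$. We use \eqref{kin} and \eqref{ends}, together with
\[
\int_0^\d\RR_1=\frac\d2\big(\RR_1(0)+\RR_1(\d)\big)-\int_0^\d\Big(x_3-\frac\d2\Big)\dot\RR_1
\]
when $j=1$. Since $\int_0^\d(x_3-\d/2)^2=\d^3/12$ and $\|\dot\RR_1\|^2\le4I/(\pi Er^4)$, the constraint $\langle[v_j]\rangle=1$ gives, for $j=1$ and $j=3$,
\[
\mathcal E_j^{1/2}\le I^{1/2}+C(r/\d)^{1/2}I'^{1/2},\qquad\text{hence}\qquad \mathcal E_j\le(1+Cr/\d)(I+I'/2).
\]
Together with Step 2 this proves \eqref{slender} and $I'\le C(r/\d)\mathcal E_j$, which completes \eqref{order}.

\step4 We use the cut-off equal to $1$ for $|x|\le r$, to $0$ for $|x|\ge\e/2$, and linear in $\log|x|$ in between. Multiply $\phi^j$ by it. By the inequalities of Hardy and Korn, the energy grows at most by a factor $1+C/\log(\e/r)$. The result is admissible for the single beam, whose least energy is $rC_j(\d/r)$ by scaling. Conversely, cut off the single-beam minimizer in the same way and extend it periodically. Its energy is $O(r)$, so by the $L^4$ trace inequality its mean jump is $\be_j+O((r/\e)^{1/2})$. The two comparisons give \eqref{dilute}.
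\end{proof}

We also introduce the torsional stiffness $\gamma=\pi\mu^mr^4/(2\e^2l)$. By \eqref{range} and \eqref{order},
\begin{equation}\label{rel}
k_1\le Ck_3\le C/\e,\qquad \gamma\asymp l^2k_1\asymp r^2k_3,\qquad \gamma\le C\e,\qquad l^3k_1+l^2\gamma\le C\e^2 .
\end{equation}

\subsection{Forces and moments at the ends of a beam}
Test \eqref{euler} with functions of $x_3$ alone. This shows that $\langle\sigma(\phi^j)\be_3\rangle$ is constant in each half-space, hence zero. It follows that
\begin{equation}\label{zero}
\langle\phi^j(\cdot,x_3)\rangle=0,\qquad\langle\sigma(\phi^j)(\cdot,x_3)\rangle=0\qquad\text{for a.e. }x_3 .
\end{equation}
Next test with $\min(1,(|x_3|/\e-n)_+)\phi^j$. The energy in $|x_3|>(n+1)\e$ is then at most $C$ times the energy in $n\e<|x_3|<(n+1)\e$. So there is $c_0>0$ such that, with $\rho=\exp(-c_0|x_3|/\e)$,
\begin{equation}\label{decay}
\int_{Y_0\times\R}\rho^{-2}\big(|\nabla\phi^j|^2+\e^{-2}|\phi^j|^2\big)\le CX_j .
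\end{equation}
Define linear forms $p^{j,\pm}$ on periodic functions in the half-spaces by
\begin{equation}\label{root}
\int_{Y_0\times\R_\pm}\sigma(\phi^j):e(\psi)=p^{j,\pm}(\psi)\pm\e^2k_j\langle\psi_j(\cdot,0)\rangle .
\end{equation}
By \eqref{euler}, $p^{j,\pm}(\psi)$ depends only on the trace of $\psi$ on $D_r$, and
\begin{equation}\label{rootB}
\int_{B_0}\sigma(\Phi^j):e(\psi)=-p^{j,-}(\psi(\cdot,0))-p^{j,+}(\psi(\cdot,\d))\qquad\forall\psi\in H^1(B_0).
\end{equation}
By \eqref{decay}, formula \eqref{root} also holds for periodic Lipschitz functions of $x'$ alone.

Let $P=\operatorname{diag}(1,1,-1)$. The reflection in the mid-plane of the layer is $(Sv)^\pm(x)=Pv^\mp(Px)$ in the blocks and $(Sv)(x)=Pv(x',\d-x_3)$ in the beams. It preserves the energy, and $[Sv]=(-[v'],[v_3])$. By uniqueness, $\Phi^\alpha-\be_\alpha/2$ and $\phi^\alpha$ are odd under $S$, while $\Phi^3-\be_3/2$ and $\phi^3$ are even.

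\begin{lemma}\label{moments}
There is a number $\varsigma$ with $|\varsigma|\le Cr$ such that, for $a\in\R^3$, $t=Ka$ and every affine $\psi:D_r\to\R^3$,
\[
\sum_ja_j\,p^{j,\pm}(\psi)=\e^2\Big(\mp t\cdot\psi(0)-\frac\d2\,t'\cdot\nabla'\psi_3+\varsigma\,t_3\operatorname{div}'\psi'\Big).
\]
\end{lemma}
\begin{proof}
For constants this is \eqref{root}. By the symmetries of the square, $p^{\alpha,\pm}$ vanishes on linear horizontal fields, $p^{3,\pm}$ vanishes on linear vertical fields, and $p^{3,\pm}$ is a multiple of the divergence on linear horizontal fields. The reflection $S$ shows that $p^{j,+}=p^{j,-}$ on linear fields.

Take the rigid motion $x_\beta\be_3-x_3\be_\beta$ in \eqref{rootB}. This gives $2p^{\alpha,\pm}(x_\beta\be_3)=\d\,p^{\alpha,+}(\be_\beta)$, which equals $-\d\e^2k_1$ if $\alpha=\beta$ and $0$ otherwise. Finally, \eqref{root} with $\psi=\chi_r\,(x',0)$ and \eqref{order} give $\e^2k_3|\varsigma|\le Cr^{3/2}X_3^{1/2}\le Cr\e^2k_3$.
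\end{proof}

\section{A priori estimates}
\subsection{The interface problem}
Let $x_c$ be the centroid of $\omega$. Set $\varpi=\be_3\wedge(x'-x_c)$ and $\beta(v)=\|\varpi\|^{-2}\int_\omega[v]\cdot\varpi$. Define
\[
\A_0(u,v)=\A(u,v)+\int_\omega K[u]\cdot[v]+\gamma|\omega|\beta(u)\beta(v)=:\A(u,v)+\int_\omega\bK[u]\cdot[v].
\]
The interface problem is to find $u=\sR_0f\in\V$ such that
\begin{equation}\label{macro}
\A_0(u,v)=\int_\O f\cdot v\qquad\forall v\in\V.
\end{equation}
Its transmission condition is $\sigma(u^+)\be_3=\sigma(u^-)\be_3=\bK[u]$ on $\Sigma$. By \eqref{rel}, the torsion term is $O(l^2)$ relative to the spring term.

For $v\in\HH$ let $\|v\|_0^2=\A_0(v,v)+\|v^-\|^2$. On $\V$ this is uniformly equivalent to $\A_0(v,v)$. Let $\br_v=c(v)+b(v)\wedge x$ be the $L^2(\O^+)$ projection of $v^+$ on rigid motions, and let $\bar v=(v^-,v^+-\br_v)$. Korn's inequality gives $\|\bar v\|_{H^1}\le C\|v\|_0$. On $\Sigma$, the horizontal part of $\br_v$ involves only $c',b_3$, and its vertical part only $c_3,b'$. Therefore
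\begin{equation}\label{rigid}
|c'|+|b_3|\le C(\|[v']\|+\|\bar v\|_{H^1}),\quad |c_3|+|b'|\le C(\|[v_3]\|+\|\bar v\|_{H^1}),\quad |\beta(v)-b_3|\le C\|\bar v\|_{H^1}.
\end{equation}
With \eqref{rel} we deduce
\begin{equation}\label{rot}
\gamma^{1/2}|b'(v)|\le C\e^{1/2}\|v\|_0,\qquad \gamma^{1/2}|b_3(v)|\le C(\e^{1/2}+l)\|v\|_0 .
\end{equation}
Moreover, $\|\sR_0\|\asymp1+1/k_1$. The upper bound follows from \eqref{rigid}. For the lower bound, test with a translation of $\O^+$ and with a fixed function of compact support.

\subsection{Estimates of the interface traces}
For a function $h$ on $\omega$, let $h^\flat=\sum_{\xi\in\Xi}h_\xi1_{Y_\xi}$.

\begin{lemma}\label{korn}
For all $v\in\V_\e$ we have $\|v\|_0\le C\|v\|_\e$.
\end{lemma}
\begin{proof}
Korn's inequality in the blocks gives $\|\bar v\|_{H^1}\le C\|v\|_\e$. Summing Lemma \ref{beam} over $\Xi$ gives $\|K^{1/2}[v]^\flat\|\le C\|v\|_\e$. Every point of $\omega$ lies within $C\e$ of a cell $Y_\xi$ with $\xi\in\Xi$. Extend $\bar v^\pm$ across the lateral boundary and apply the trace and Poincar\'e inequalities on cubes of side $C\e$. We get
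\[
\|[v']\|\le C\big(\|[v']^\flat\|+\e^{1/2}\|\bar v\|_{H^1}+\e|b_3|\big),\qquad \|[v_3]\|\le C\big(\|[v_3]^\flat\|+\e^{1/2}\|\bar v\|_{H^1}+\e|b'|\big).
\]
By \eqref{rigid}, the last terms are absorbed for small $\e$. We conclude using $\e k_j\le C$ and $\gamma\le Ck_1$.
\end{proof}

\subsection{Estimates of the displacements in the blocks}
For $u\in\HH$ and $f\in L^2(\O;\R^3)$ set
\[
\N(u)^2=\|u\|_0^2+\|K[u]\|^2+\sup_{0<s<L}\frac1s\int_{\O\cap\{|x_3|<s\}}|\nabla\bar u|^2,\qquad N(f)^2=\|f\|^2+\int_\O f\cdot\sR_0f .
\]
We use the following theorem of Dahlberg, Kenig and Verchota \cite{DKV}. Let $D\subset\R^3$ be a bounded Lipschitz domain with connected boundary. Let $v\in H^1(D)$ solve the homogeneous Lam\'e system with traction $h\in L^2(\partial D)$. Then the nontangential maximal function of $\nabla v$ has $L^2(\partial D)$ norm at most $C(\|h\|+\|\nabla v\|)$. In particular,
\begin{equation}\label{dkv}
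\int_{\{x\in D:\ \operatorname{dist}(x,\partial D)<s\}}|\nabla v|^2\le Cs\,(\|h\|^2+\|\nabla v\|^2).
\end{equation}

\begin{proposition}\label{reg}
If $\operatorname{dist}(\Gamma,\Sigma)>0$, then $u=\sR_0f$ satisfies $\N(u)\le CN(f)$. The proof uses only that $k_1,k_3>0$ and $0\le\gamma\le Ck_1$.
\end{proposition}
\begin{proof}
Clearly $\|u\|_0\le CN(f)$. Put $\tau=\bK[u]$, fix $0<d<\min(L,\operatorname{dist}(\Gamma,\Sigma))$, and let $Q=\omega\times(-d,d)$. Let $\A_Q$ be the form $\A$ restricted to $Q\setminus\Sigma$.

\step1 Comparison with the bonded cylinder. Let $u^\infty\in H^1(Q)$ be orthogonal to rigid motions and satisfy $\A_Q(u^\infty,v)=\A_Q(u,v)$ for all $v\in H^1(Q)$. Then $\|u^\infty\|_{H^1}\le CN(f)$. Moreover, $\A_Q(u^\infty,v)=\int f\cdot v$ if $v\in H^1(Q)$ vanishes near $x_3=\pm d$.

The cylinder is invariant in $x_3$. So difference quotients in $x_3$ and Korn's inequality bound $\partial_3u^\infty$ in $H^1(\omega\times(-d/2,d/2))$ by $CN(f)$. Hence $\sigma(u^\infty)$ is continuous in $x_3$ near $0$ with values in $L^2(\omega)$. Its trace $\tau^\infty=\sigma(u^\infty)\be_3|_\Sigma$ satisfies $\|\tau^\infty\|\le CN(f)$.

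Let $v\in H^1(Q\setminus\Sigma)$ vanish near $x_3=\pm d$. Testing with $\min(1,|x_3|/s)v$ and letting $s\to0$ gives $\A_Q(u^\infty,v)+\int_\omega\tau^\infty\cdot[v]=\int f\cdot v$. So $y=u-u^\infty$ satisfies
\begin{equation}\label{comp}
\A_Q(y,v)+\int_\omega(\tau-\tau^\infty)\cdot[v]=0 .
\end{equation}
This identity also holds for $v\in H^1(Q)$, hence for all $v\in H^1(Q\setminus\Sigma)$.

\step2 Bound on the traction. Take $v=(y-Sy)/2$ in \eqref{comp}. Then $\A_Q(y,v)=\A_Q(v,v)\ge0$ and $[v]=([u'],0)$. Thus
\[
k_1\|[u']\|^2\le\int_\omega\tau'\cdot[u']\le\|\tau^\infty\|\,\|[u']\|.
\]
The choice $v=(y+Sy)/2$ gives $k_3\|[u_3]\|\le\|\tau^\infty\|$ in the same way. Since $\gamma\le Ck_1$, we obtain $\|K[u]\|+\|\tau\|\le CN(f)$.

\step3 Multiply $\bar u^\pm$ by a cut-off in $x_3$ that is supported in $(-d,d)$ and equals $1$ near $0$. The product solves a pure traction problem in one half of $Q$. Its body force and its traction are bounded in $L^2$ by $C(\|f\|+\|\tau\|+\|\bar u\|_{H^1})\le CN(f)$. Subtract the Kelvin potential of the body force, which belongs to $H^2$, and apply \eqref{dkv}. This bounds the last term of $\N(u)$.
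\end{proof}

\section{The corrector}
In Sections 5 and 6, $u$ is any element of $\HH$, with no boundary condition. We write $g=[u]$, $t=Kg$, $b=b(u)$ and $\N=\N(u)$.

\subsection{Definition}
Let $\Xi^\circ$ be the set of $\xi\in\Xi$ whose eight neighbours belong to $\Xi$, and let $h^\circ=\sum_{\xi\in\Xi^\circ}h_\xi1_{Y_\xi}$. Let $\theta^1$ be the even function equal to $1$ on $[0,\kappa]$, to $0$ on $[1-\kappa,\infty)$, and affine in between. Put $\theta(x')=\theta^1(x_1/\e)\theta^1(x_2/\e)$. The translates of $\theta$ by $\e\Z^2$ form a partition of unity.

For $\xi\in\Xi^\circ$ let $\theta_\xi=\theta(\cdot-\e\xi)$. For $\xi\in\Xi\setminus\Xi^\circ$ let $\theta_\xi$ be a rescaled fixed Lipschitz function with compact support in $Y_\xi$, equal to $1$ on $\e\xi+D_{\kappa\e}$, and with integral $\e^2$. In both cases $\int\theta_\xi=\e^2$, and $\theta_\xi$ equals $1$ on its own disc and $0$ on the other discs. Put $G=\sum_{\xi\in\Xi}g_\xi\theta_\xi$. Fix an even smooth cut-off $\zeta(x_3)$, equal to $1$ for $|x_3|\le L/4$ and supported in $|x_3|<L/2$. We define three fields.

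The field $W$ carries the jump:
\[
W=\zeta\sum_jG_j\phi^j\quad\text{in }\O,\qquad W=u^-_\xi+\sum_jg_{\xi,j}\Phi^j\quad\text{in }B_\xi .
\]
The field $\hat u$ is zero in the beams, and in the blocks
\[
\hat u^\pm=u^\pm-\sum_{\xi\in\Xi}\chi\big((x-\e\xi)/\e\big)\,(\bar u^\pm-\bar u^\pm_\xi).
\]
On the disc of index $\xi$ we have $\hat u^-=u^-_\xi$ and $\hat u^+=u^+_\xi+b\wedge x'$.

The field $Z$ compensates the rotation $b\wedge x'$. If $\d<r$, it equals $-\chi_r\,b\wedge x$ in each upper cube of $Q_\xi$ and is zero elsewhere. If $\d\ge r$, it is zero in the blocks, and in each beam
\[
Z=b_3\frac{x_3}\d\,\be_3\wedge x'+(V,-x'\cdot\dot V),\qquad V=(b_2,-b_1)\,\frac{x_3^2(x_3-\d)}{\d^2}.
\]
In both cases $\|Z\|_\e^2\le C\gamma|b|^2$. We set
\[
y=\hat u+Z,\qquad q=(y-u)|_\O,\qquad J_\e u=y+W .
\]
Then $J_\e$ is linear, $J_\e u$ is a displacement, and $J_\e u=u$ on $\partial\O^-\setminus\overline\Sigma$. In particular, $J_\e\V\subset\V_\e$. From \eqref{decay}, \eqref{rot} and Poincar\'e's inequality in $Q_\xi$ we get
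\begin{equation}\label{Jb}
\|J_\e u\|_\e\le C\|u\|_0,\qquad \|J_\e u-u\|_{L^2(\O)}\le C\e\|u\|_0 .
\end{equation}

\subsection{Estimates}
Assume now that $\N<\infty$. For $v\in\HH$ we use the weighted norm
\[
|v|_*=\|\rho\nabla v\|+\e^{1/2}\|v\|_{H^1}.
\]
The definition of $\N$ gives $|\bar u|_*\le C\e^{1/2}\N$. It also gives $\|\bar u^\pm\|_{H^1(\Sigma)}\le C\N$, since the averages of $\bar u^\pm$ over $0<\pm x_3<s$ are bounded in $H^1(\omega)$. The function $q$ is supported in $|x_3|\le\e$. Using \eqref{rot} when $\d<r$, we obtain
\begin{equation}\label{q}
\e^{1/2}\|q\|_{H^1}+\|q^\pm\|_{L^2(\Sigma)}\le C\e\N .
\end{equation}

\begin{lemma}\label{jump}
Let $(h,k,G_h)$ be either $(g',k_1,G')$ or $(g_3,k_3,G_3)$. Put $d_\xi=\sup_{Y_\xi}(|G_h-h_\xi|+\e|\nabla G_h|)$. Then
\begin{gather}
k\|h-h^\flat\|^2+k\|h-h^\circ\|^2+k\e^2\sum_{\xi\in\Xi}d_\xi(d_\xi+|h_\xi|)\le C\e\N^2,\label{j1}\\
k\|h^\circ(\cdot+s)-h^\circ\|^2_{L^2(\R^2)}\le C|s|\N^2\qquad\forall s\in\R^2.\label{j2}
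\end{gather}
\end{lemma}
\begin{proof}
Let $M=\|h\|\,\|h\|_{H^1(\omega)}$. By \eqref{rigid}, $\|h\|_{H^1}\le C(\N+\|h\|)$. Since $k\|h\|\le\N$ and $k\|h\|^2\le\N^2$, it follows that $kM\le C\N^2$.

The $W^{1,1}$ trace inequality for $|h|^2$ bounds the integral of $|h|^2$ over the strip of width $s$ along $\partial\omega$ by $CsM$. This takes care of the points of $\omega$ within $C\e$ of $\partial\omega$. On the other cells, Poincar\'e's inequality gives $d_\xi\le C\|\nabla h\|$ and $d_\xi+|h_\xi|\le C\e^{-1}\|h\|$, where the norms are taken over $Y_\xi$ and its neighbours. Likewise, $\|h-h_\xi\|^2\le C\e\|h\|\,\|\nabla h\|$ on $Y_\xi$. Summing proves \eqref{j1}.

An extension of $h$ to $H^1(\R^2)$ and the strip estimate give $\|(h1_\omega)(\cdot+s)-h1_\omega\|^2\le C|s|M$. With \eqref{j1} this proves \eqref{j2} for $|s|\ge\e$. For $|s|<\e$ and $s$ parallel to an axis, the left side of \eqref{j2} is proportional to $|s|$, because $h^\circ$ is constant on cells. The general case follows by the triangle inequality.
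\end{proof}

\begin{lemma}\label{WZ}
We have
\begin{equation}\label{WW}
\Big|\|W\|_\e^2-\int_\omega Kg^\flat\cdot g^\flat\Big|\le C\e\,\frac rl\,\N^2 .
\end{equation}
Moreover, for all $v\in\V_\e$,
\begin{equation}\label{ZZ}
\big|\A_B(Z,Z)-\gamma|\omega|\beta(u)^2\big|\le C\e\N^2,\qquad \big|\A_B(Z,v)-\gamma|\omega|\beta(u)\beta(v)\big|\le C\e^{1/2}\N\|v\|_\e .
\end{equation}
\end{lemma}
\begin{proof}
\step1 The parts of $W$ generated by $g'$ and by $g_3$ have opposite parity under $S$, up to constants in the beams. They are therefore orthogonal and can be treated separately. Consider one of them, in the notation of Lemma \ref{jump}, and let $X$ be the corresponding $X_j$.

In $B_\xi$ its strain is that of $\sum_jh_{\xi,j}\Phi^j$. In $Y_\xi\times\R$, by \eqref{decay}, the two strains differ in $L^2$ by at most $CX^{1/2}(d_\xi+\e|h_\xi|)$. So its energy differs from $\e^2k\sum|h_\xi|^2$ by at most $CX\sum(d_\xi+\e|h_\xi|)(d_\xi+|h_\xi|)$. Now \eqref{order} and \eqref{j1} give \eqref{WW}.

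\step2 If $\d<r$, then $Z=0$ in the beams, and \eqref{ZZ} follows from \eqref{rigid}, \eqref{rot} and Lemma \ref{korn}. Let $\d\ge r$. The bending part of $Z$ has energy at most $C\gamma|b'|^2\le C\e\N^2$, and it is orthogonal to the twisting part $Z^t$. Since $\int_{D_r}(\be_3\wedge x')\cdot\nabla'v_3=0$, we find, using \eqref{disc},
\[
\int_{B_\xi}\sigma(Z^t):e(v)=\frac{\mu^mb_3}\d\int_{D_r}(\be_3\wedge x')\cdot[v]=\frac{\pi\mu^mr^4}{2\d}\,b_3\,b_3(v)+O\big(|b_3|\,r^{5/2}\d^{-1}\|\nabla\bar v\|_{L^2(Q_\xi)}\big).
\]
By \eqref{rot}, the remainders add up to at most $C(r/l)^{1/2}\gamma^{1/2}|b_3|\,\|v\|_\e\le C\e^{1/2}\N\|v\|_\e$.

The main terms add up to $\gamma|\omega|(1+O(\e+r/l))\,b_3b_3(v)$. By \eqref{rot} and Lemma \ref{korn}, dropping the factor $1+O(\e+r/l)$ costs $C(\e+r/l)(\e+l^2)\N\|v\|_\e$. By \eqref{rigid}, replacing $b_3$ by $\beta$ costs $C\gamma^{1/2}(\e^{1/2}+l)\N\|v\|_\e$. Both are at most $C\e\N\|v\|_\e$, by \eqref{rel}. The energy of $Z^t$ is the sum of the main terms with $b_3(v)=b_3$, and it is handled in the same way.
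\end{proof}

\section{The residual of the corrector}
Let $\nabla^\e$ be the horizontal centred difference gradient, $\partial^\e_\alpha v=(v(\cdot+\e\be_\alpha)-v(\cdot-\e\be_\alpha))/(2\e)$. Write $p^\pm_\xi=\sum_jg_{\xi,j}p^{j,\pm}$, acting on functions on the disc of index $\xi$.

\begin{lemma}\label{key}
Let $v$ be a field, and let $\br$ be any rigid motion of the upper block, extended by zero to $\O^-$, with rotation vector $a$. Then
\begin{multline*}
\A_\e(W,v)=\sum_{\xi\in\Xi}\Big(p^-_\xi\big(v^--v^\xi(\cdot,0)\big)+p^+_\xi\big(v^+-v^\xi(\cdot,\d)\big)\Big)+\int_\omega t^\flat\cdot[v]+\d\int_\omega(t^\circ)'\cdot\nabla^\e\{v_3\}\\
+O\Big(\e^{1/2}\N\big(|v-\br|_*+\gamma^{1/2}|a'|\big)\Big).
\end{multline*}
\end{lemma}
\begin{proof}
By \eqref{rootB}, it suffices to prove for each block that
\begin{equation}\label{block}
\int_{\O^\pm}\sigma(W):e(v)=\sum_\xi p^\pm_\xi(v^\pm)\pm\int_\omega t^\flat\cdot v^\pm+\frac\d2\int_\omega(t^\circ)'\cdot\nabla^\e v^\pm_3+\text{error}.
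\end{equation}
For $v=\br$ the left side vanishes. By Lemma \ref{moments} the error is then $\frac\d2\int(t^\flat-t^\circ)'\cdot\nabla'\br_3$. By \eqref{j1} and $\d k_1^{1/2}\le C\gamma^{1/2}$, it is $O(\e^{1/2}\N\gamma^{1/2}|a'|)$.

It remains to prove \eqref{block} with error $O(\e^{1/2}\N|v|_*)$. We write $\simeq$ for equality up to such an error. We treat the term $\zeta G_j\phi^j$ of $W$ for a fixed $j$, and we put $\sigma^j=\sigma(\phi^j)$.

\step1 By \eqref{decay} and \eqref{j1},
\begin{equation}\label{small}
\|\rho^{-1}\phi^j\,\nabla(\zeta G_j)\|+\e\|\rho^{-1}\sigma^j\nabla G_j\|\le C\e^{1/2}\N .
\end{equation}
Also $\|\dot\zeta G_j\sigma^j\|\le Ce^{-c/\e}\N$. Hence the left side of \eqref{block} is
\[
\simeq\int_{\O^\pm}\sigma^j:e(\zeta G_jv)-T,\qquad T=\int_{\O^\pm}\zeta v\cdot\sigma^j\nabla G_j .
\]
Apply \eqref{root} to the periodization of $\zeta G_jv$. The first integral equals $\sum_\xi g_{\xi,j}p^{j,\pm}(v)\pm k_j\int_\omega G_jv_j$. Each function $\theta_\xi-1_{Y_\xi}$ has zero integral. So the trace and Poincar\'e inequalities, with $\|t\|\le\N$, give $k_j\int G_jv_j\simeq\int t_j^\flat v_j$.

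\step2 On each column $Y_\xi\times\R_\pm$ we have the weighted Poincar\'e inequality $\|\rho(\zeta v-v_\xi)\|\le C\e\|\rho\nabla(\zeta v)\|$. By \eqref{small} we may thus replace $\zeta v$ by $v_\xi$ on each column in $T$.

If $\xi\notin\Xi^\circ$, then $\int_{Y_\xi\times\R_\pm}\sigma^j\nabla\theta_\xi=0$, by \eqref{root} and $\int\theta_\xi=\e^2$. Therefore
\[
T\simeq\sum_{\xi\in\Xi^\circ}g_{\xi,j}\sum_{n\in\{-1,0,1\}^2}m_n\cdot v_{\xi-n},\qquad m_n=\int_{Y_0\times\R_\pm}\sigma^j\nabla\theta(\cdot-\e n).
\]
We have $\sum m_n=0$, and $|m_n|\le C\e^{3/2}k_j^{1/2}$ by \eqref{decay}. The function $x_\alpha-\e\sum_{n\in\Z^2}n_\alpha\theta(x'-\e n)$ is periodic and odd, and it equals $x_\alpha$ on $D_r$. So \eqref{zero} and \eqref{root} give
\[
\e\sum_nn_\alpha\,m_n\cdot\be_i=-p^{j,\pm}(x_\alpha\be_i).
\]

\step3 Consequently, the expression
\[
\sum_nm_n\cdot v_{\xi-n}-\sum_{i,\alpha}p^{j,\pm}(x_\alpha\be_i)\,(\partial^\e_\alpha v_i)_\xi
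\]
vanishes when $v$ is affine. It is therefore a combination of second differences of the nine values $v_{\xi-n}$, with coefficients $O(\e^{3/2}k_j^{1/2})$ independent of $\xi$. Sum by parts once. The first differences of $v_\xi$ between neighbouring cells of $\Xi$ have $\ell^2$ norm at most $C\e^{-1/2}|v|_*$. By \eqref{j2}, those of $g_{\xi,j}1_{\Xi^\circ}(\xi)$ have $\ell^2$ norm at most $C(\e k_j)^{-1/2}\N$. So the second differences contribute $O(\e^{1/2}\N|v|_*)$.

Summing over $j$ and using Lemma \ref{moments}, we find that the terms $-T$ add up to
\[
\simeq\e^2\sum_{\xi\in\Xi^\circ}\Big(\frac\d2\,t'_\xi\cdot(\nabla^\e v_3)_\xi-\varsigma\,t_{\xi,3}\sum_\alpha(\partial^\e_\alpha v_\alpha)_\xi\Big).
\]
The part containing $\varsigma$ is at most $Cr\|t\|\e^{-1/2}|v|_*\le C\e^{1/2}\N|v|_*$. This proves \eqref{block}.
\end{proof}

\begin{proposition}\label{resid}
For all $v\in\V_\e$,
\[
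|\A_\e(J_\e u,v)-\A_0(u,v)|\le C\e^{1/2}\N(u)\,\|v\|_\e .
\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{key} with $\br=\br_v$. The terms with $p^\pm_\xi$ vanish because $v$ is a displacement. By \eqref{q}, \eqref{ZZ}, \eqref{rot} and Lemma \ref{korn}, only two terms remain to be estimated:
\[
\int_\omega K(g^\flat-g)\cdot[v]\qquad\text{and}\qquad\d\int_\omega(t^\circ)'\cdot\nabla^\e\{v_3\}.
\]
The first is at most $\|K^{1/2}(g^\flat-g)\|\,\|K^{1/2}[v]\|\le C\e^{1/2}\N\|v\|_\e$, by \eqref{j1} and Lemma \ref{korn}.

In the second, the rigid part of $v$ contributes at most $C\d k_1^{1/2}\N|b'(v)|\le C\e^{1/2}\N\|v\|_\e$, by \eqref{rot}. For the part $\bar v$, note that \eqref{j2} and $\|t\|\le\N$ give $\|(t^\circ)'(\cdot+s)-(t^\circ)'\|^2\le C\min(k_1|s|,1)\N^2$. Integration against $|s|^{-8/3}ds$ over $\R^2$ yields
\[
\|(t^\circ)'\|_{\dot H^{1/3}(\R^2)}\le Ck_1^{1/3}\N .
\]
The symbol of $\nabla^\e$ at frequency $z$ is at most $C\e^{-1/6}|z|^{5/6}$. Extend the trace of $\{\bar v_3\}$ to $H^{1/2}(\R^2)$ and apply Plancherel's theorem. The contribution of $\bar v$ is at most $C\d k_1^{1/3}\e^{-1/6}\N\|v\|_\e$. Finally, $\d k_1^{1/3}\le C\e^{2/3}$ by \eqref{rel}.
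\end{proof}

\begin{proposition}\label{cross}
We have $\displaystyle\A_\e(W,y)=\d\int_\omega t'\cdot\nabla'\{u_3\}+O(\e\N^2)$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{key} with $v=y$ and $\br=\br_u$. The error is $O(\e\N^2)$, by \eqref{q}, \eqref{rot} and $|\bar u|_*\le C\e^{1/2}\N$. The arguments of $p^\pm_\xi$ are the constants $u^\pm_\xi$, so these terms add up to $-\int t^\flat\cdot[u]$. Thus
\[
\A_\e(W,y)=\int_\omega t^\flat\cdot[q]+\d\int_\omega(t^\circ)'\cdot\nabla^\e\{q_3\}+\d\int_\omega(t^\circ)'\cdot\nabla^\e\{u_3\}+O(\e\N^2).
\]
By \eqref{j2} and \eqref{rel}, $\d\|\nabla^\e(t^\circ)'\|\le C\d k_1^{1/2}\e^{-1/2}\N\le C\N$. Move $\nabla^\e$ onto $t^\circ$ in the second term. Then \eqref{q} shows that the first two terms are $O(\e\N^2)$.

In the third term, $\partial^\e_\alpha$ is an average of translates of $\partial_\alpha$ by distances at most $\e$. By \eqref{j1} and \eqref{j2}, this term differs from $\d\int t'\cdot\nabla'\{u_3\}$ by at most
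\[
C\d(\e k_1)^{1/2}\N(\N+|b'|)\le C(\e\gamma)^{1/2}\N(\N+|b'|)\le C\e\N^2.\qedhere
\]
\end{proof}

\section{The main results}
\subsection{Convergences}
If $\operatorname{dist}(\Gamma,\Sigma)>0$, Proposition \ref{reg} allows us to define a bounded self-adjoint operator $\sR_1$ on $L^2(\O;\R^3)$ by
\[
\int_\O f\cdot\sR_1f=-2k_1\int_\omega[u']\cdot\nabla'\{u_3\},\qquad u=\sR_0f .
\]

\begin{theorem}\label{main}
Assume $\operatorname{dist}(\Gamma,\Sigma)>0$. For all parameters in \eqref{range} and all $f\in L^2(\O;\R^3)$, the solutions of \eqref{micro} and \eqref{macro} satisfy
\begin{equation}\label{m1}
\|u_\e-J_\e u\|_\e\le C\e^{1/2}N(f).
\end{equation}
In the operator norm of $L^2(\O;\R^3)$,
\begin{gather}
\|\sR_\e-\sR_0-\d\,\sR_1\|\le C\e\,\|\sR_0\|,\label{m2}\\
\|\sR_\e-\sR_0\|\le C\big(\e+\d\min(1,k_1^{1/2})\big)\|\sR_0\|\le C\e^{2/3}\|\sR_0\|.\label{m3}
\end{gather}
In particular, if $\e^2l^3/r^4$ is bounded, then $\|u_\e-u\|_{L^2(\O)}\le C(\e+\d)\|f\|$.
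\end{theorem}
\begin{proof}
\step1 Put $w=J_\e u\in\V_\e$. For $v\in\V_\e$ we have $\A_\e(u_\e-w,v)=\A_0(u,v)-\A_\e(w,v)$. So Propositions \ref{reg} and \ref{resid} give \eqref{m1}.

\step2 We start from the identity
\begin{equation}\label{energy}
\int_\O f\cdot u_\e=\|u_\e-w\|_\e^2+2\int_\O f\cdot w-\|w\|_\e^2
\end{equation}
and write $w=y+W$. Testing \eqref{macro} with $q$ and using \eqref{q}, we get
\[
2\int_\O f\cdot y-\A(y,y)=2\int_\O f\cdot u-\A(u,u)+2\int_\omega\bK[u]\cdot[q]-\A(q,q)=2\int_\O f\cdot u-\A(u,u)+O(\e N(f)^2).
\]
By \eqref{decay}, $\int_\O f\cdot W=O(\e N(f)^2)$. By Lemma \ref{WZ} and \eqref{j1},
\[
\|W\|_\e^2+\A_B(y,y)=\int_\omega\bK[u]\cdot[u]+O(\e N(f)^2).
\]
The cross term $\A_\e(W,y)$ is given by Proposition \ref{cross}. Since $\A_0(u,u)=\int f\cdot u$, identity \eqref{energy} becomes
\begin{equation}\label{expan}
\int_\O f\cdot(u_\e-u)=\d\int_\O f\cdot\sR_1f+O(\e N(f)^2).
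\end{equation}
The three operators are self-adjoint, and $N(f)^2\le C\|\sR_0\|\,\|f\|^2$. This proves \eqref{m2}.

\step3 We have $\|t'\|\le\min(1,k_1^{1/2})\N$, and \eqref{rigid} gives $\|\nabla'\{u_3\}\|\le C(1+k_3^{-1/2})\N$. Since $\d(k_1/k_3)^{1/2}\le Cr$,
\[
\d\Big|\int_\O f\cdot\sR_1f\Big|\le C\big(\d\min(1,k_1^{1/2})+r\big)N(f)^2 .
\]
Moreover, $\d\min(1,k_1^{1/2})\le\d k_1^{1/3}\le C\e^{2/3}$. This proves \eqref{m3}. The last assertion follows from $\|\sR_0\|\asymp1+1/k_1$.
\end{proof}

\begin{theorem}\label{anyG}
Let $\Gamma$ be arbitrary. There is a function $o_\Gamma(\e)$, tending to $0$ with $\e$ and independent of $r$, $\d$ and $f$, such that
\[
\|u_\e-J_\e u\|_\e\le o_\Gamma(\e)N(f),\qquad \|\sR_\e-\sR_0\|\le C(o_\Gamma(\e)+\e)\|\sR_0\| .
\]
\end{theorem}
\begin{proof}
Take sequences of parameters with $\e_n\to0$, and forces with $N(f_n)\le1$. Let $u_n$ solve \eqref{macro}. It suffices to show that the first error tends to $0$ along a subsequence. We may assume that $k_j\to k^0_j\in[0,\infty]$.

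Split $\br_{u_n}$ into $c'+b_3\be_3\wedge x$, associated with $k_1$, and $c_3\be_3+b'\wedge x$, associated with $k_3$. Let $\mathbf s_n$ be the sum of those parts whose stiffness tends to $0$, extended by zero to $\O^-$. By \eqref{rigid}, $\N(\mathbf s_n)\le C$, $\|\bK[\mathbf s_n]\|\to0$, and $v_n=u_n-\mathbf s_n$ is bounded in $\V$.

Along a subsequence, $v_n\to v$ weakly in $\V$ and strongly in $L^2(\O)$, and the traces converge strongly in $L^2(\Sigma)$. We have $[v_j]=0$ whenever $k_j^0=\infty$. Since $\gamma\to0$,
\[
\A_0(v_n-v,v_n-v)=\int_\O f_n\cdot(v_n-v)-\A_0(\mathbf s_n,v_n-v)-\A_0(v,v_n-v)\longrightarrow0 .
\]
Approximate $v$ in $\HH$ by a function $v^*$ that is smooth on each $\overline{\O^\pm}$ and has $[v^*_j]=0$ whenever $k_j^0=\infty$. No boundary condition is imposed on $v^*$. Then $\N(v^*)$ is bounded in $n$.

Apply Proposition \ref{resid} to $v^*+\mathbf s_n$, and apply \eqref{Jb} and Lemma \ref{korn} to $v_n-v^*$. The upper limit of $\|u_{\e_n}-J_{\e_n}u_n\|_{\e_n}$ is then at most $C\|v-v^*\|_{H^1}$, which is arbitrarily small.

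For the second estimate, note that $|\int f\cdot w|=|\A_0(u,w)|\le CN(f)\|w\|_\e$ for all $w\in\V_\e$. Take $w=u_\e-J_\e u$ and use \eqref{Jb}.
\end{proof}

\subsection{The limit cases}
For $k_1^0=k_2^0$ and $k_3^0$ in $(0,\infty]$, let $\sR^0$ be the solution operator for the transmission conditions
\[
\sigma(u^+)\be_3=\sigma(u^-)\be_3,\qquad \sigma_{j3}=k^0_j[u_j]\quad\text{on }\Sigma.
\]
For $k_j^0=\infty$ the last condition means $[u_j]=0$.

\begin{corollary}
If $\e\to0$ and $k_j\to k_j^0\in(0,\infty]$, then $\|\sR_\e-\sR^0\|\to0$. If $\operatorname{dist}(\Gamma,\Sigma)>0$, then
\[
\|\sR_\e-\sR^0\|\le C\Big(\e+\d+\sum_j\big|1/k_j-1/k_j^0\big|\Big),
\]
where $C$ also depends on a lower bound for $k_1$ and $k_1^0$.
\end{corollary}
\begin{proof}
In the preceding proof we now have $\mathbf s_n=0$, and $v=\sR^0f$, where $f$ is the weak limit of $f_n$. Since $\sR^0$ is compact, the first claim follows.

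For finite $K^0$, let $\tau$ and $\tau^0$ be the interface tractions of $\sR_0f$ and $\sR^0f$. Testing each problem with the solution of the other gives
\[
\int_\O f\cdot(\sR_0-\sR^0)f=\int_\omega\big(\bK^{-1}-(K^0)^{-1}\big)\tau\cdot\tau^0 .
\]
Both tractions are bounded by Proposition \ref{reg}, and $\|\bK^{-1}-K^{-1}\|\le C\gamma/k_1^2\le Cl^2$. Infinite values of $k^0_j$ are reached by a passage to the limit. It remains to use \eqref{m3}.
\end{proof}

Proposition \ref{stiff} identifies the limits.
\begin{itemize}
\item If $\e^2l^3/r^4\to0$, the blocks are perfectly bonded.
\item On the line \eqref{crit}, $k^0_1=3\pi E\kappa_0^4/\kappa_1^3$ and $k_3^0=\infty$. This is the limit problem of \cite{GMO}. If $\operatorname{dist}(\Gamma,\Sigma)>0$, it is reached at the rate $O(r/\d)=O(\e^{(2-\eta)/3})$.
\item If $r=\kappa_0\e^2$ and $\d=Hr$ with $H\ge0$, then $k_j^0=\kappa_0C_j(H)\in(0,\infty)$. This is the case left open in \cite[Section 8]{GMO}. All three components of the displacement may jump.
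\end{itemize}
If $\e^2l^3/r^4\to\infty$, then $\|\sR_0\|\to\infty$, and Theorems \ref{main} and \ref{anyG} give the relative asymptotics. For fixed $\d>0$ we have $\gamma/k_1\to\mu^m\d^2/(6E)$, so torsion then enters at leading order.

\section{Complements}
\subsection{Optimality}
\begin{proposition}
Assume $\operatorname{dist}(\Gamma,\Sigma)>0$.

{\rm(a)} If $k_1$ is bounded below, then $\|\sR_\e-\sR_0\|\ge c\d-C\e$.

{\rm(b)} Let $\omega$ be a disc, let $k_1\asymp1$ and let $r/\d\to0$, as on the line \eqref{crit}. Then, for small $\e$,
\[
\|\sR_\e-\sR_0-\d\,\sR_1\|\asymp\e,\qquad\|\sR_\e-\sR_0\|\asymp\e+\d .
\]
\end{proposition}
\begin{proof}
In both parts we choose a piecewise smooth $u$ that satisfies the boundary and transmission conditions, and we put $f=-\operatorname{div}\sigma(u)$. The norms $\|f\|$ and $N(f)$ will be bounded.

\step1 Fix $0\ne\varphi\in C_c^\infty(\omega)$. Let $u^\pm$ be the product of
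\[
\varphi\,\be_3\pm\frac1{2k_1}(\nabla'\varphi,0)+x_3\psi^\pm(x')
\]
and a cut-off in $x_3$ supported close to $0$. Choose $\psi^\pm\in C_c^\infty(\omega;\R^3)$ so that $\sigma(u^\pm)\be_3=(\nabla'\varphi,0)$ on $\Sigma$. This is possible because $\psi^\pm$ enters the traction through the matrix $\operatorname{diag}(\mu^b,\mu^b,\lambda^b+2\mu^b)$. Since $\operatorname{div}'\varpi=0$, we have $\beta(u)=0$, and so $u=\sR_0f$. Then $\int f\cdot\sR_1f=-2\|\nabla'\varphi\|^2$, and \eqref{expan} proves (a).

\step2 Let $\omega$ be a disc. Take $u^\pm=U^\pm(x_3)\varpi$, with $U^\pm$ supported close to $0$ and
\[
U^-(0)=0,\qquad U^+(0)=1,\qquad \mu^b\dot U^\pm(0)=k_1+\gamma|\omega|/\|\varpi\|^2 .
\]
The lateral traction vanishes because $\varpi$ is tangent to $\partial\omega$. So $u=\sR_0f$, with $g=\varpi$ and $\int f\cdot\sR_1f=0$.

Let $Z$ be the twisting field $(x_3/\d)\,\be_3\wedge x'$ in the beams, extended by zero. Extend $u$ by zero to the beams. Then $w=u+W+Z$ belongs to $\V_\e$. By \eqref{rootB} and Lemma \ref{moments}, $\A_B(W,Z)=0$. Identity \eqref{energy} holds for every $w\in\V_\e$. Together with \eqref{macro} it gives
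\[
\int_\O f\cdot(u_\e-u)\ge k_1\|\varpi\|^2+\gamma|\omega|+2\int_\omega\bK[u]\cdot[W]-\|W\|_\e^2-\|Z\|_\e^2 .
\]
We estimate the last three terms. First, $\|Z\|_\e^2\le\gamma|\omega|(1+r/\d)=\gamma|\omega|+o(\e)$. Next, let $\Lambda=\omega\setminus\bigcup_{\xi\in\Xi}Y_\xi$. By \eqref{WW}, $\|W\|_\e^2\le k_1\int_{\omega\setminus\Lambda}|\varpi|^2+o(\e)$.

Finally, for $j=1,2$ the jump $[\phi^j]$ has zero mean and $\int_{Y_0}|[\phi^j]|\le C\e^{5/2}$, while $G_3=0$. The oscillation of $G_j\bK[u]$ on a cell is $O(\e)$, except on $O(1/\e)$ cells, where it is $O(1)$. Hence $\int\bK[u]\cdot[W]=O(\e^{3/2})$. Altogether,
\[
\int_\O f\cdot(u_\e-u)\ge k_1\int_\Lambda|\varpi|^2-o(\e).
\]
Consider an arc of $\partial\omega$ whose slope lies between $1/2$ and $2$. Each column of cells crossing it leaves a region of $\Lambda$ of area at least $c\e^2$ next to the arc. So the right side is at least $c\e$ for small $\e$. With (a) and Theorem \ref{main} this proves (b).
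\end{proof}

The exponent $2/3$ in \eqref{m3} is therefore attained, for $r\asymp\e$ and $\d\asymp\e^{2/3}$.

\subsection{Forces acting on the beams}
\begin{proposition}
Let $\mathcal L$ be a continuous linear form on $\V_\e$, with dual norm $\|\mathcal L\|$. Let $u_\e\in\V_\e$ and $u\in\V$ solve
\[
\A_\e(u_\e,v)=\mathcal L(v)\quad\forall v\in\V_\e,\qquad \A_0(u,v)=\mathcal L(J_\e v)\quad\forall v\in\V.
\]
Then
\[
\|u_\e-u\|_{L^2(\O)}\le C\,o_\Gamma(\e)\,\|\sR_0\|^{1/2}\,\|\mathcal L\| .
\]
If $\operatorname{dist}(\Gamma,\Sigma)>0$, one may take $o_\Gamma(\e)=C\e^{1/2}$.
\end{proposition}
\begin{proof}
For $f\in L^2(\O;\R^3)$, let $v_\e$ and $v$ solve \eqref{micro} and \eqref{macro}. By symmetry of the forms, $\int_\O f\cdot(u_\e-u)=\mathcal L(v_\e-J_\e v)$. Now apply Theorem \ref{anyG} or \eqref{m1}.
\end{proof}

The forces considered in \cite[Section 4.6]{GMO} have bounded dual norm on the line \eqref{crit}, as shown there, so they are covered by this result. For a force $f_\e$ in the beams, the effective load is explicit:
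\[
\mathcal L(J_\e v)=\sum_{\xi\in\Xi}\int_{B_\xi}f_\e\cdot\Big(v^-_\xi+\sum_j[v_j]_\xi\Phi^j+Z\Big),
\]
where $Z$ is built from $b(v)$. We have not determined whether the rate $\e^{1/2}$ can be improved to $\e+\d$ for such forces.

\begin{thebibliography}{99}
\bibitem{CDGO} D. Cioranescu, A. Damlamian, G. Griso, D. Onofrei, The periodic unfolding method for perforated domains and Neumann sieve models, J. Math. Pures Appl. 89 (2008), 248--277.
\bibitem{DKV} B. E. J. Dahlberg, C. E. Kenig, G. C. Verchota, Boundary value problems for the systems of elastostatics in Lipschitz domains, Duke Math. J. 57 (1988), 795--818.
\bibitem{DV} T. Del Vecchio, The thick Neumann's sieve, Ann. Mat. Pura Appl. 147 (1987), 363--402.
\bibitem{GLP} M. Gahn, T. Lochner, M. A. Peter, Effective elastic wave transmission through a periodically voided interface, arXiv:2603.26161.
\bibitem{G04} G. Griso, Error estimate and unfolding for periodic homogenization, Asymptot. Anal. 40 (2004), 269--286.
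\bibitem{G08} G. Griso, Decompositions of displacements of thin structures, J. Math. Pures Appl. 89 (2008), 199--223.
\bibitem{GM} G. Griso, L. Merzougui, Junctions between two plates and a family of beams, Math. Methods Appl. Sci. 41 (2018), no. 1.
\bibitem{GMO} G. Griso, A. Migunova, J. Orlik, Homogenization via unfolding in domains separated by the thin layer of the thin beams, arXiv:1511.04620. Journal version: Asymptotic analysis for domains separated by a thin layer made of periodic vertical beams, J. Elasticity 128 (2017). Section numbers refer to the arXiv text.
\bibitem{K1} A. Khrabustovskyi, Operator estimates for Neumann sieve problem, arXiv:2209.08775.
\bibitem{K2} A. Khrabustovskyi, The Neumann sieve problem revisited, arXiv:2402.16451.
\bibitem{MPMG} J.-J. Marigo, K. Pham, A. Maurel, S. Guenneau, Effective model for elastic waves propagating in a substrate supporting a dense array of plates/beams with flexural resonances, arXiv:2001.06334.
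\bibitem{Sh} Z. Shen, Boundary estimates in elliptic homogenization, Anal. PDE 10 (2017), 653--694.
\end{thebibliography}
\end{document}
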